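# The optimal Kingman-type bound for the GI/GI/1 queue

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the closed-form upper bound on the mean waiting time in the GI/GI/1 queue that was conjectured by Chen and Whitt. It improves the bounds of Kingman (1962) and Daley (1977), and it is the smallest possible bound that is affine in the two variances. It lies within half a mean service time of the true worst case, for all parameter values. We also determine the worst case up to an error that vanishes as the interarrival variance grows. The proof uses a decomposition resembling one used by Jacobovic and Mandjes to study externalities in queues.

## 1. Introduction

Consider a first-come, first-served GI/GI/1 queue with independent interarrival time $U\ge0$ and service time $V\ge 0$. Choose the time unit so that
$$
EU=1,\qquad EV=\rho\in(0,1),\qquad \operatorname{Var}U=\sigma_a^2<\infty,\qquad \operatorname{Var}V=\sigma_s^2<\infty .
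$$
Put $\varepsilon=1-\rho$ and $b=EU^2=1+\sigma_a^2$. Let $W$ be the stationary waiting time. The extremal queue problem asks for
$$
w^*=w^*(\rho,\sigma_a^2,\sigma_s^2)=\sup EW,
$$
where the supremum is over all laws of $U$ and $V$ with these moments.

### Previous results

Kingman [7] and Daley [3] proved, respectively,
$$
EW\le\frac{\sigma_a^2+\sigma_s^2}{2(1-\rho)}
\qquad\text{and}\qquad
EW\le\frac{\rho(2-\rho)\sigma_a^2+\sigma_s^2}{2(1-\rho)}. \tag{1}
$$
To our knowledge, Daley's is the best general two-moment bound proved so far. Sharp results are known for related problems, such as exponential service [9], or mean absolute deviation and range in place of variance [5].

Let $U_0$ equal $b$ with probability $1/b$ and $0$ otherwise. Let $W_0$ be the waiting time when $U=U_0$ and $V\equiv\rho$. Two conjectures of Daley, Kreinin and Trengove [4] together assert that $w^*$ equals
$$
w_0:=EW_0+\frac{\sigma_s^2}{2(1-\rho)}.
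$$
This is the *two-point conjecture*. On its basis, Chen and Whitt [2] proposed the closed-form bound
$$
\bar w:=\frac{\rho}{1-\delta}\,\sigma_a^2+\frac{\sigma_s^2}{2(1-\rho)},
\qquad\text{where }\delta\in(0,1)\text{ solves }\delta=e^{-(1-\delta)/\rho}. \tag{2}
$$
See also [5, §EC.4]. Van Leeuwaarden [8] recently disproved the two-point conjecture by showing that $w^*>w_0$ can occur. This closed the proposed route to (2).

### New results

**Theorem 1.** Every GI/GI/1 queue as above satisfies $EW\le\bar w$.

**Theorem 2.**

(a) For all parameter values, $\ \bar w-\rho/2\le w_0\le w^*\le\bar w$.

(b) Fix $\rho$. As $\sigma_a^2\to\infty$, uniformly in $\sigma_s^2\geq 0$,
$$
w^*=\bar w-\beta+O(\sigma_a^{-2}),\qquad 
\beta:=\frac{\rho\,\delta\,(1+\delta-2\rho)}{2(1-\delta)(\rho-\delta)} .
$$
The same expansion holds for $w_0$. Thus the two-point conjecture, although false, is correct up to an additive $O(\sigma_a^{-2})$.

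**Corollary 3.**

(a) Fix $\rho$. If $EW\le\alpha_0+\alpha_1\sigma_a^2+\alpha_2\sigma_s^2$ for all queues of load $\rho$, then $\alpha_0\ge0$, $\alpha_1\ge\rho/(1-\delta)$ and $\alpha_2\ge1/(2(1-\rho))$.

(b) The bound $\bar w$ is strictly smaller than Daley's whenever $\sigma_a^2>0$.

(c) Every queue satisfies
$$
EW\le\frac{\sigma_a^2+\sigma_s^2}{2(1-\rho)}-\frac{\sigma_a^2}{3},
$$
and $1/3$ cannot be replaced by a larger absolute constant.

Daley's improvement on Kingman's bound is $(1-\rho)\sigma_a^2/2$, which vanishes in heavy traffic. The improvement in (c) does not. In the example of [8], where $(\rho,\sigma_a^2,\sigma_s^2)=(\frac12,\frac12,\frac18)$, the known range for $w^*$ shrinks from $[0.414,\,0.5]$ to $[0.414,\,0.439]$. We do not determine $w^*$ exactly for fixed positive $\sigma_a^2$.

The paper [8] leaves open which of the two conjectures in [4] fails. Section 6 shows that the second one is false on its own.

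### The method

Jacobovic and Mandjes [6] study the total delay caused by $x$ extra units of work in an M/G/1 queue. Up to a linear term, they write it as
$$
\sum_k N_k\,(x-I_1-\dots-I_k)^+,
$$
where the $I_j$ are idle periods and the $N_k$ count customers in busy periods. They then condition on the number of partial sums below $x$ and use symmetry to compute moments.

We study the idle time caused by $z$ units of spare time. Its conditional moments are sums of the same form, with ladder heights in place of idle periods and geometric weights in place of the $N_k$. The partial sums no longer form a Poisson process, so the order-statistics identity of [6] is unavailable. Their increments are still conditionally exchangeable, and this gives an inequality strong enough for the sharp constant.

## 2. Preliminaries

Let $(U_i,V_i)$ be i.i.d. copies of $(U,V)$ and $S_n=\sum_{i\le n}(V_i-U_i)$, so that $W\overset d=\sup_{n\ge0}S_n$. Take $W$ independent of $(U,V)$ and define
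$$
Z=U-V,\qquad Y=(Z-W)^+ .
$$
Thus $Y$ is the idle time between two consecutive services. We use the following classical facts [1, Chapters VIII and X].

**(F1)** We have $W\overset d=(W-Z)^+$, $EY=\varepsilon$, and
$$
2\varepsilon\,EW=\sigma_a^2+\sigma_s^2-\operatorname{Var}Y. \tag{3}
$$

**(F2)** Let $p=P(W>0)<1$. If $p>0$, then $W\overset d=H_1+\dots+H_K$. Here $P(K=k)=(1-p)p^k$ for $k\ge0$, and the $H_i>0$ are i.i.d. and independent of $K$. Their law is that of the first positive value of $(S_n)$, given that there is one.

By (3), we need a lower bound on $\operatorname{Var}Y$. The moments of $U$ and $V$ enter through the next lemma, which is in the spirit of Daley's argument [3].

**Lemma 4.** $E[UY]\ge b\varepsilon$ and $E[ZY]\ge\varepsilon^2+\varepsilon\sigma_a^2$.

*Proof.* Let $g(u)=E(u-V-W)^+$. Since $V+W\ge0$, we have $g(0)=0$, and $g(u)/u$ is nondecreasing on $(0,\infty)$. Let $\hat E$ denote expectation under the probability measure $u\,P(U\in du)$. Chebyshev's inequality for monotone functions gives
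$$
E[UY]=\hat E\Big[U\cdot\frac{g(U)}U\Big]\ge\hat E[U]\;\hat E\Big[\frac{g(U)}{U}\Big]=b\varepsilon .
$$
Likewise $v\mapsto E(U-v-W)^+$ is nonincreasing, so $E[VY]\le\rho\varepsilon$. Subtract, and use $b-\rho=\varepsilon+\sigma_a^2$. ∎

## 3. An inequality for truncated geometric laws

For $t>0$ put
$$
\ell(t)=\frac{1-e^{-t}}t=\int_0^1e^{-tu}\,du .
$$
This function decreases strictly from $1$ to $0$. By convexity, $e^{-t/2}<\ell(t)<(1+e^{-t})/2$.

Let $\theta=-\log\delta$. The equation for $\delta$ says that
$$
\rho=\ell(\theta),\qquad \theta\rho=1-\delta,\qquad\text{and hence}\qquad \bar w=\frac{\sigma_a^2}{\theta}+\frac{\sigma_s^2}{2\varepsilon}.
$$
Define
$$
A=\frac2\varepsilon-\frac{2\rho}{\rho-\delta}=\frac{2(\rho^2-\delta)}{\varepsilon(\rho-\delta)},\qquad
B=\frac{2}{\theta(\rho-\delta)}-\frac1{\varepsilon^2},\qquad C=1-A-B .
$$
Substituting $\theta\rho=1-\delta$ gives
$$
r:=A+\varepsilon B=\frac1\varepsilon-\frac2\theta \tag{4}
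$$
and
$$
C+B\delta=1-\frac2\varepsilon+\frac{1-\delta}{\varepsilon^2}=\frac{\rho^2-\delta}{\varepsilon^2}=\frac{A(\rho-\delta)}{2\varepsilon}. \tag{5}
$$
Finally, for $0<x<1$ and $\sqrt x<m<1$, let
$$
f(x,m)=\frac{(m-x)^2}{m^2-x},\qquad\text{so that}\qquad
\partial_mf(x,m)=-\frac{2x(1-m)(m-x)}{(m^2-x)^2}<0. \tag{6}
$$

**Lemma 5.** We have $A,B,C>0$ and $r>2/3$, and $r\to2/3$ as $\rho\uparrow1$. Moreover, there is a continuous function $\omega>0$ on $(0,\infty)$ such that, for every $t>0$,
$$
G(t):=C+Be^{-t}-\frac{A^2}4f\big(e^{-t},\ell(t)\big)
=A^2\int_t^\theta\omega(u)\,(e^{-t}-e^{-u})\,du\ \ge\ 0. \tag{7}
$$

*Proof.* Regard $\rho,\delta,\varepsilon,r,A,B,C$ as functions of $\theta\in(0,\infty)$. We have $\varepsilon'=(\rho-\delta)/\theta>0$. Differentiating $r=1/\varepsilon-2/\theta$ gives $r'=B\varepsilon'$. Since $A=r-\varepsilon B$, it follows that
$$
A'=-\varepsilon B',\qquad C'=-\rho B'. \tag{8}
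$$

Next,
$$
\theta^2e^\theta(\rho^2-\delta)=2\cosh\theta-2-\theta^2=2\sum_{j\ge2}\frac{\theta^{2j}}{(2j)!},
$$
$$
\theta^2e^\theta\varepsilon(\rho-\delta)=2\theta\sinh\theta-2\cosh\theta+2-\theta^2=2\sum_{j\ge2}(2j-1)\frac{\theta^{2j}}{(2j)!}.
$$
So $2/A$ is the mean of $2j-1$ under weights proportional to $\theta^{2j}/(2j)!$, $j\ge2$. Its derivative is $1/\theta$ times the variance of $2j$ under these weights, which is positive. Hence $A>0$ and $A'<0$. By (8), $B'>0$ and $C'<0$.

As $\theta\to\infty$, we have $A\to0$ and $B\to1$, so $C\to0$. Therefore $C>0$.

Near $0$, we have $\varepsilon=\theta/2-\theta^2/6+\theta^3/24-\cdots$. Thus $r$ is analytic there, with $r=2/3+\theta/18+O(\theta^2)$. It follows that $B=r'/\varepsilon'\to1/9$ as $\theta\downarrow0$. Hence $B>0$ everywhere, so $r'>0$ and $r>2/3$.

Now fix $t>0$, put $x=e^{-t}$, and let $\Phi(\theta)=(C+Bx)/A^2$. By (8) and then (5),
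$$
A^3\Phi'(\theta)=B'\big[A(x-\rho)+2\varepsilon(C+Bx)\big]=B'\,(A+2\varepsilon B)\,(x-e^{-\theta}).
$$
At $\theta=t$, identity (5) and the formula for $A$ give $\Phi(t)=\frac14f(x,\ell(t))$. Integrating $\Phi'$ from $t$ to $\theta$ proves the identity in (7), with $\omega=B'(A+2\varepsilon B)/A^3$. The oriented integral is nonnegative whether $t\le\theta$ or $t\geq\theta$. ∎

From now on $\rho$ is fixed, and so are $\theta,A,B,C$.

Let $p\in(0,1)$, and let $K$ be geometric as in (F2). Write $\mu_n$ and $v_n$ for the mean and variance of $K$ given $K\le n$. Put $R_0=0$ and $R_n=\mu_n^2/(p\,v_n)$ for $n\ge1$. Define
$$
\Delta_n=C+Bp^n-\frac{A^2}4R_n,\qquad \Delta(p)=\inf_{n\ge0}\Delta_n .
$$

**Lemma 6.** $\Delta(p)\ge0$ for every $p\in(0,1)$.

*Proof.* Clearly $\Delta_0=B+C>0$. Let $n\ge1$, and put
$$
x=p^n=e^{-t},\qquad m_n=\frac1{n+1}\sum_{k=0}^np^k<1 .
$$
Applying $p\,\frac{d}{dp}$ once and twice to $\log\frac{1-p^{n+1}}{1-p}$ gives
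$$
\mu_n=\frac p{1-p}\Big(1-\frac x{m_n}\Big),\qquad v_n=\frac p{(1-p)^2}\Big(1-\frac x{m_n^2}\Big).
$$
Hence $R_n=f(x,m_n)$, and
$$
\Delta_n=G(t)+\frac{A^2}4\big[f(x,\ell(t))-f(x,m_n)\big]. \tag{9}
$$
The trapezoidal rule overestimates the integral of a convex function, so
$$
\sum_{k=0}^np^k-\frac{1+x}2\ge\int_0^np^u\,du=n\,\ell(t).
$$
Equivalently,
$$
m_n-\ell(t)\ge\frac1{n+1}\Big[\frac{1+x}2-\ell(t)\Big]>0. \tag{10}
$$
By (7) and (6), both terms in (9) are nonnegative. ∎

## 4. Proof of Theorem 1

If $p=P(W>0)=0$, then $EW=0$ and there is nothing to prove. Assume $p\in(0,1)$.

**Step 1: condition on the number of ladder points below $Z$.** Let $L_0=0$ and $L_k=H_1+\dots+H_k$. By (F2), we may take $W=L_K$, with $U$, $V$, $K$ and $(H_i)$ independent. Define
$$
N=\#\{k\ge0:L_k<Z\},\qquad \mathcal F=\sigma\big(U,V,N,L_{(N-1)^+}\big).
$$
Then $N<\infty$ almost surely and $Y=(Z-L_K)\mathbf 1_{\{K<N\}}$. For $j=1,2$, independence of $K$ gives
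$$
E[Y^j\mid\mathcal F]=\sum_{k<N}(1-p)p^k\,E\big[(Z-L_k)^j\mid\mathcal F\big]. \tag{11}
$$
Put
$$
\bar Y=E[Y\mid\mathcal F],\qquad q=P(Y>0\mid\mathcal F)=1-p^N,\qquad J=E[\bar Y^2/q],
$$
with the convention $\bar Y^2/q=0$ on $\{N=0\}$. By conditional Cauchy–Schwarz, $J\le EY^2<\infty$.

**Step 2: use symmetry.** Fix $n\ge1$. The event
$$
\{N=n+1\}=\{L_n<Z\le L_n+H_{n+1}\}
$$
and the variables $U,V,L_n$ are unchanged when $H_1,\dots,H_n$ are permuted. So on this event $H_1,\dots,H_n$ are exchangeable given $\mathcal F$. With $d=L_n/n$, we obtain
$$
E[L_k\mid\mathcal F]=kd\qquad(0\le k\le n).
$$
Let $y=Z-d\mu_n$. By (11) and Jensen's inequality, on this event
$$
\bar Y=qy,\qquad E[Y^2\mid\mathcal F]\ge\sum_{k=0}^n(1-p)p^k(Z-kd)^2=q\,(y^2+d^2v_n).
$$
Since $Z=y+d\mu_n$, completing the square in $d$ yields
$$
\begin{aligned}
E[Y^2\mid\mathcal F]-AZ\bar Y
&\ge q\big[(1-A)y^2+d^2v_n-Ayd\mu_n\big]\\
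&\ge qy^2\Big[B+C-\frac{A^2}4\,pR_n\Big]\\
&=qy^2\big[Bq+C(1-p)+p\Delta_n\big].
\end{aligned}
$$
The resulting bound also holds for $n=0$, with equality and $y=Z$. On $\{N=0\}$ we have $Y=\bar Y=0$. Hence, almost surely,
$$
E[Y^2\mid\mathcal F]\ge AZ\bar Y+B\bar Y^2+\big[C(1-p)+p\Delta(p)\big]\frac{\bar Y^2}{q}.
$$
Taking expectations,
$$
EY^2\ge A\,E[ZY]+B\,E\bar Y^2+\big[C(1-p)+p\Delta(p)\big]J. \tag{12}
$$

**Step 3: bound the three expectations.** Lemma 4 gives $E[ZY]\ge\varepsilon^2+\varepsilon\sigma_a^2$. Since $U$ is $\mathcal F$-measurable, Lemma 4 and Cauchy–Schwarz give
$$
J\ge E\bar Y^2\ge\frac{(E[UY])^2}{EU^2}\ge b\varepsilon^2 . \tag{13}
$$
By the stationarity relation in (F1),
$$
Eq=P(W<Z)\le P\big((W-Z)^+=0\big)=1-p.
$$
Another application of Cauchy–Schwarz therefore gives
$$
\varepsilon^2=(E\bar Y)^2\le J\cdot Eq\le(1-p)J. \tag{14}
$$

Insert the bounds for $E[ZY]$ and $E\bar Y^2$ into (12), and use $A+B+C=1$. This gives
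$$
\operatorname{Var}Y\ge(A\varepsilon+B\varepsilon^2)\,\sigma_a^2+Q,
\qquad Q:=C\big[(1-p)J-\varepsilon^2\big]+p\,\Delta(p)\,J .
$$
By (4), $A\varepsilon+B\varepsilon^2=1-2\varepsilon/\theta$. So (3) becomes
$$
EW\le\bar w-\frac{Q}{2\varepsilon}. \tag{15}
$$
Both terms of $Q$ are nonnegative, by (14) and Lemma 6. This proves Theorem 1. ∎

## 5. Sharpness

In this section, implied constants depend only on $\rho$.

### 5.1 Proof of Theorem 2(a)

**The inequality $w_0\le w^*$.** This is due to Daley; see [4, (10.2)] and [8, Proposition 1]. We include a short proof. We may assume $\sigma_s^2>0$.

Take $U=U_0$. For large $T$, let $V$ have mean $\rho$ and take the two values $T$ and $\rho_T=\rho-\sigma_s^2/(T-\rho)$. Its variance is $\sigma_s^2$. We have
$$
Y\overset d=\Big(\inf_{n\ge1}\sum_{i\le n}(U_i-V_i)\Big)^+\le\Big(\inf_{n\ge1}\sum_{i\le n}(U_i-\rho_T)\Big)^+ .
$$
The right side is at most $b$. As $T\to\infty$, it decreases to the idle time $Y_0$ of the queue with $V\equiv\rho$. Hence $\limsup EY^2\le EY_0^2$. Since $EY=EY_0=\varepsilon$, applying (3) to both queues gives $\liminf EW\ge w_0$.

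**The inequality $w_0\ge\bar w-\rho/2$.** We must show $EW_0\ge\sigma_a^2/\theta-\rho/2$, and may assume $\sigma_a^2>0$. Let $X=\rho-U_0$. Then
$$
Ee^{sX}=e^{s\rho}\big(1-s\,\ell(sb)\big).
$$
This convex function of $s$ equals $1$ at $0$, has negative slope there, and tends to infinity. So $Ee^{\lambda X}=1$ for a unique $\lambda>0$. For $s>0$,
$$
s\ge\lambda\iff Ee^{sX}\ge1\iff \ell(sb)\le\rho\,\ell(s\rho), \tag{16}
$$
with equality throughout at $s=\lambda$.

Apply (F2) to this queue. After exponential tilting by $\lambda$, the walk has positive drift, so it becomes positive almost surely. This says that $p\,Ee^{\lambda H_1}=1$. Since $H_1\le\rho$, convexity gives
$$
\frac{1-p}p=Ee^{\lambda H_1}-1\le\frac{e^{\lambda\rho}-1}{\rho}\,EH_1 .
$$
Therefore, using $\coth z\ge1/z$ for $z>0$,
$$
EW_0=\frac{p\,EH_1}{1-p}\ge\frac{\rho}{e^{\lambda\rho}-1}\ge\frac1\lambda-\frac\rho2 . \tag{17}
$$

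Now take $s=\theta/\sigma_a^2$, so that $sb=\theta+s$. Then
$$
s\,\ell(sb)=\int_0^1se^{-\theta u}e^{-su}\,du
\le\int_0^1se^{-\theta u}\exp\Big(-s\int_0^ue^{-\theta v}dv\Big)du=1-e^{-s\rho}=s\rho\,\ell(s\rho).
$$
By (16), $\lambda\le\theta/\sigma_a^2$. With (17), this proves the claim. Theorem 1 supplies the remaining inequality $w^*\le\bar w$. ∎

### 5.2 Proof of Theorem 2(b)

Using $\theta\rho=1-\delta$, we can write
$$
\beta=\frac{\delta(1+\delta-2\rho)}{2\theta(\rho-\delta)}=\frac{\rho^2}{2(\rho-\delta)}+\frac\rho2-\frac1\theta . \tag{18}
$$
Since $w_0\le w^*$, it suffices to bound $w_0$ from below and $w^*$ from above.

**Lower bound.** We know that $\lambda=O(1/b)$ as $b\to\infty$. By (16),
$$
\ell(\lambda b)=\rho\,\ell(\lambda\rho)=\rho-\tfrac12\rho^2\lambda+O(\lambda^2).
$$
The inverse of $\ell$ is smooth, $\ell(\theta)=\rho$, and $\ell'(\theta)=-(\rho-\delta)/\theta$. Hence
$$
\lambda b=\theta+\frac{\theta\rho^2\lambda}{2(\rho-\delta)}+O(\lambda^2).
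$$
Dividing by $\theta\lambda$ gives
$$
\frac1\lambda=\frac b\theta-\frac{\rho^2}{2(\rho-\delta)}+O(1/b).
$$
By (17) and (18), $w_0\ge\bar w-\beta-O(1/b)$.

**Upper bound.** We first sharpen Lemma 6 to
$$
\Delta(p)\ge\frac{2\beta}{\varepsilon}(1-p)-O\big((1-p)^2\big)\qquad\text{as }p\uparrow1. \tag{19}
$$
Let $h=-\log p$, $t=nh$ and $I=[\theta/2,\,3\theta/2]$. By (7), there is $c>0$ such that $G(t)\ge c(t-\theta)^2$ on $I$. Also by (7), $G(t)$ increases as $t$ moves away from $\theta$ in either direction. So when $n=0$ or $t\notin I$, the number $\Delta_n$ is bounded below by a positive constant independent of $p$ and $n$.

For $t\in I$, we have $1/(n+1)=h/t+O(h^2)$. Combine (9), (10), the monotonicity (6) and Taylor's theorem. Uniformly on $I$, this gives
$$
\Delta_n\ge c(t-\theta)^2+h\,\gamma(t)-O(h^2),
$$
where
$$
\gamma(t)=-\frac{A^2}{4t}\,\partial_mf\big(e^{-t},\ell(t)\big)\Big[\frac{1+e^{-t}}2-\ell(t)\Big].
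$$
The function $\gamma$ is Lipschitz on $I$, say with constant $\Lambda$. Moreover,
$$
c(t-\theta)^2-\Lambda h|t-\theta|\ge-\frac{\Lambda^2h^2}{4c}.
$$
Hence $\Delta_n\ge h\gamma(\theta)-O(h^2)$. By (6) and the formula for $A$,
$$
\gamma(\theta)=\frac{\delta(1+\delta-2\rho)}{\varepsilon\theta(\rho-\delta)}=\frac{2\beta}\varepsilon .
$$
Since $h=1-p+O((1-p)^2)$, this proves (19).

Now consider any queue of load $\rho$ with $b$ large. If $p=0$, then $EW=0\le\bar w-\beta$. Otherwise put $M=1+2\beta/(C\varepsilon)$, and recall that both terms of $Q$ are nonnegative.

- If $(1-p)b\ge M$, then (13) gives $Q\ge C\varepsilon^2(M-1)=2\varepsilon\beta$.
- If $(1-p)b<M$, then (14) and (19) give
$$
Q\ge\frac{p\,\varepsilon^2\Delta(p)}{1-p}\ge2\varepsilon\beta-O(1/b).
$$

In both cases, (15) yields $EW\le\bar w-\beta+O(1/b)$. The constants do not depend on $\sigma_s^2$ or on the two laws. ∎

### 5.3 Proof of Corollary 3

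(a) The deterministic queue gives $\alpha_0\ge0$. By Theorem 2(a),
$$
\alpha_0+\alpha_1\sigma_a^2+\alpha_2\sigma_s^2\ge\bar w-\rho/2
$$
for all values of the variances. Let each variance tend to infinity in turn.

(b) Let $\xi$ be exponential with rate $\theta$. Then
$$
0<\operatorname{Var}\min(\xi,1)=\frac{2(\rho-\delta)}\theta-\rho^2=\rho(2-\rho)-\frac{2\varepsilon}\theta .
$$
Hence $1/\theta<\rho(2-\rho)/(2\varepsilon)$.

(c) By (4),
$$
\bar w=\frac{\sigma_a^2+\sigma_s^2}{2\varepsilon}-\frac r2\,\sigma_a^2 .
$$
Lemma 5 gives $\inf_\rho r/2=1/3$. The bound follows from Theorem 1, and its optimality from (a). ∎

## 6. The second Daley–Kreinin–Trengove conjecture

Conjecture II of [4] states that, when service is deterministic, $U_0$ maximizes $EW$ among interarrival laws with the given mean and variance. The splitting device that van Leeuwaarden [8] applies to service times also refutes this conjecture, once the variance is restored by rescaling.

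**Proposition 7.** Let $V\equiv\rho$ and $\sigma_a^2>0$, and suppose that $\rho/b$ is rational. Then some three-point $U\ge0$ with mean $1$ and variance $\sigma_a^2$ has $EW>EW_0$.

*Proof.* Write $\rho/b=k/n$ with integers $1\le k<n$. For $0<\eta<1$, form $U^\eta$ by splitting the atom of $U_0$ at $b$ equally between $b-\eta$ and $b+\eta$. Then $EU^\eta=1$ and $\operatorname{Var}U^\eta=\sigma_a^2+\eta^2/b$. Define
$$
\psi(z)=E\sup_{j\ge0}\sum_{i\le j}\big(z(1-U_i^\eta)-\varepsilon\big).
$$
For $0\le z\le1$, this is the mean wait when the interarrival time is $1+z(U^\eta-1)\ge0$.

Spitzer's identity [1, Chapter VIII] states that $EW=\sum_{j\ge1}ES_j^+/j$. Conditionally on the unsplit sequence, Jensen's inequality shows that the split does not decrease the expectation of any $S_j^+$.

With positive probability, exactly $k$ of the first $n$ unsplit interarrival times equal $b$. On that event $S_n=0$ before the split, while after it the conditional mean of $S_n^+$ is at least $2^{-k}\eta$. Hence $\psi(1)\ge EW_0+c'\eta$, with $c'>0$ independent of $\eta$.

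Choose $z=\sigma_a/\sqrt{\sigma_a^2+\eta^2/b}=1-O(\eta^2)$, which restores the variance $\sigma_a^2$. The function $\psi$ is convex and nonnegative. Kingman's bound, in its random-walk form, gives $\psi(2)\le2\operatorname{Var}(U^\eta)/\varepsilon$. Therefore
$$
\psi(1)-\psi(z)\le(1-z)\,\psi(2)=O(\eta^2).
$$
So $\psi(z)>EW_0$ for small $\eta$. ∎

## References

1. S. Asmussen, *Applied Probability and Queues*, 2nd ed., Springer, 2003.
2. Y. Chen and W. Whitt, Algorithms for the upper bound mean waiting time in the GI/GI/1 queue, *Queueing Systems* 94 (2020), 327–356.
3. D. J. Daley, Inequalities for moments of tails of random variables, with a queueing application, *Z. Wahrscheinlichkeitstheorie verw. Gebiete* 41 (1977), 139–143.
4. D. J. Daley, A. Ya. Kreinin and C. D. Trengove, Inequalities concerning the waiting-time in single-server queues: a survey, in *Queueing and Related Models* (U. N. Bhat and I. V. Basawa, eds.), Oxford University Press, 1992.
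5. W. van Eekelen, D. den Hertog and J. S. H. van Leeuwaarden, MAD dispersion measure makes extremal queue analysis simple, arXiv:1907.13019.
6. R. Jacobovic and M. Mandjes, Externalities in queues as stochastic processes: the case of FCFS M/G/1, arXiv:2207.02599.
7. J. F. C. Kingman, Some inequalities for the queue GI/G/1, *Biometrika* 49 (1962), 315–324.
8. J. van Leeuwaarden, Worst-case mean wait in GI/GI/1 queues given two moments, arXiv:2612.14595 (2026).
9. W. Whitt, On approximations for queues, I: Extremal distributions, *AT&T Bell Laboratories Technical Journal* 63 (1984), 115–138.
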